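\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathcal V}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\title{Transversality and inscribed duals of convex polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An inscribed dual of a convex polyhedron is a dual polyhedron with one
vertex in the relative interior of each face. The question of its
existence goes back to Gr\"unbaum and Shephard.

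Using projective deformations of ideal hyperbolic polyhedra, we prove
that every simplicial polyhedron is combinatorially equivalent to one
with an inscribed dual. By a transversality argument we prove the same
for every polyhedron whose dual graph is Hamiltonian.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

Let $P\subset\R^3$ be a convex polyhedron, and choose a point $q_F$ in
the relative interior of each face $F$. We call the convex hull $Q$ of
these points an \textbf{inscribed dual} of $P$ if $F\mapsto q_F$
extends to a duality. This means that the faces of $Q$ are exactly the
polygons $\operatorname{conv}\{q_F:F\ni p\}$, where $p$ runs over the
vertices of $P$.

For a Platonic solid the centres of the faces will do. This recipe
already fails for the Archimedean cuboctahedron, where the centres of
the four faces at a vertex are not coplanar. Gr\"unbaum and Shephard
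\cite{GS} raised the problem of the existence of inscribed duals; see
also \cite[Problem 4.19]{Zie}. The problem has a metric form, in which
$P$ is fixed, and a combinatorial form, in which $P$ may be replaced by
a combinatorially equivalent polyhedron. To our knowledge, an
unpublished counterexample to the metric form is due to Paffenholz.
Gustafson \cite{Gus} disproved a variant in which the chosen points
have to be vertices of $P$. We are concerned with the combinatorial
form.

The classical source of inscribed duals is polarity. If $P$ is
circumscribed about a sphere, then the points of contact span an
inscribed dual. But Steinitz \cite{Ste} showed that many combinatorial
types cannot be circumscribed. The exact condition, expressed through
the graph of $Q$, is the existence of angles as in the following
theorem of Rivin \cite{Riv}.

\begin{theorem}\label{Rivin}
Let $G$ be a polyhedral graph, with a number $\theta(e)\in(0,\pi)$ on
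each edge. There is a convex ideal hyperbolic polyhedron with graph $G$
and exterior dihedral angles $\theta$ if and only if:
\begin{itemize}
\item[$(1)$] the sum of $\theta$ over the edges at each vertex is
$2\pi$;
\item[$(2)$] the sum of $\theta$ along each simple cycle of the dual
graph which does not bound a face is greater than $2\pi$.
\end{itemize}
\end{theorem}

Such angles need not exist even when $P$ is simplicial, so that $G$ is
trivalent. The cube with one vertex cut off is an example, and
Dillencourt and Smith \cite{DS} determined the trivalent graphs for
which they do exist. Danciger, Maloni and Schlenker \cite{DMS} showed
that inscribing $Q$ in a one-sheeted hyperboloid or a cylinder gives no
further graphs.

\medskip
We show that for simplicial polyhedra the obstruction disappears
once the duality is no longer required to be a polarity.

\begin{theorem}\label{Main1}
Every simplicial convex polyhedron is combinatorially equivalent to a
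convex polyhedron which has an inscribed dual.
\end{theorem}

Our second result puts no restriction on the sizes of the faces.

\begin{theorem}\label{Main2}
Every convex polyhedron whose dual graph has a Hamiltonian cycle is
combinatorially equivalent to a convex polyhedron which has an
inscribed dual.
\end{theorem}

Neither theorem contains the other, since there are non-Hamiltonian
trivalent polyhedral graphs \cite{Tut}. Every polyhedral graph with at
most ten vertices is Hamiltonian \cite{BJ}, so we also obtain:

\begin{corollary}
Every combinatorial type of convex polyhedra with at most ten faces has
a realization with an inscribed dual.
\end{corollary}

We do not settle the problem for all combinatorial types. For instance,
the cuboctahedron belongs to neither of our two classes.

To prove Theorem \ref{Main1}, we cut $G$ along its non-trivial
three-edge cuts. Each piece is the graph of an ideal polyhedron with
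all dihedral angles $\pi/3$. In order to glue the pieces, some vertices
must be pushed across the corresponding faces of $P$ while the others
stay on theirs. For a non-bipartite piece the relevant map is a
submersion. The argument, which takes dihedral angles as coordinates
and uses odd cycles to control the vertices independently, is the one
applied to truncated polyhedra by Liu and Zhou \cite{LZ}. For a
bipartite piece one linear obstruction remains. We remove it at second
order, by moving a quadrilateral face of $Q$ and the corresponding
vertex of $P$ in opposite directions.

For Theorem \ref{Main2} we first construct a degenerate solution, in
which each vertex of $Q$ lies on its own face of $P$ and also on the
next face along the cycle. Such solutions can be built one edge at a
time, as in the proof of Steinitz's theorem by Barnette and Gr\"unbaum
\cite{BG}. Transversality then lets us move all the vertices into the
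interiors of their faces.

\medskip
The paper is organized as follows. Section \ref{Pre} introduces the
configuration space and gives two elementary lemmas. Section \ref{Car}
treats Cartan matrices and gluing. The main theorems are proved in
Section \ref{Pro}, subject to two local propositions which are
established in Section \ref{Tra}.

\medskip
{\bf Notational Conventions}.

A polyhedral graph is a simple $3$-connected plane graph. We write $\V$
and $\F$ for its sets of vertices and faces, and $v\in f$ for
incidence. The letter $G$ always refers to the graph of the inner
polyhedron $Q$.

\section{Preliminaries}\label{Pre}

\begin{definition}
A \textbf{pair} on a polyhedral graph $G$ consists of vectors
$q_v,p_f\in\R^4$ and covectors $h_v,n_f\in(\R^4)^*$, for $v\in\V$ and
$f\in\F$, such that
\begin{align}
n_f(q_v)=0,\quad h_v(p_f)=0&\qquad\text{if }v\in f,\label{inc}\\
n_f(q_v)>0,\quad h_v(p_f)>0&\qquad\text{if }v\notin f.\label{conv}
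\end{align}
We denote the set of pairs by $\M(G)$, and put
\[
S(u,v)=h_v(q_u),\qquad s_v=S(v,v).
\]
A pair is \textbf{positive} if $S(u,v)>0$ whenever $u\ne v$.
\end{definition}

The conditions on $(q,n)$ say that the $q_v$ generate the cone over a
convex polyhedron with graph $G$, whose facets lie in the kernels of
the $n_f$. Indeed, $\sum_f n_f$ is positive on all $q_v$. Each vertex,
edge and face of $G$ is cut out by a sum of some $n_f$, and the strict
inclusions among them force the right dimensions. The facets found in
this way are closed under adjacency, so there are no others.

The conditions on $(h,p)$ say the same in the dual space. Exchanging
$(q,n)$ with $(h,p)$ turns a pair into a pair and transposes $S$. This
symmetry is what we mean by the word ``dually''.

\begin{lemma}\label{reform}
If $G$ has a positive pair with $s_v=0$ for all $v$, then some convex
polyhedron with dual graph $G$ has an inscribed dual.
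\end{lemma}

\begin{proof}
The cone $\{h_v\ge0\text{ for all }v\}$ is dual to the cone generated
by the $h_v$. Its section by the hyperplane $\sum_vh_v=1$ is therefore
a convex polyhedron $P$ with dual graph $G$. The ray through $q_v$
meets $P$ in the relative interior of the face $\{h_v=0\}$. These
points span a polyhedron with graph $G$, with the required
correspondence.
\end{proof}

The next fact is classical \cite{SR}.

\begin{lemma}\label{manifold}
The equations \eqref{inc} have independent differentials at every pair.
In particular $\M(G)$ is a smooth manifold.
\end{lemma}

\begin{proof}
A relation $\sum_{v\in f}c_{vf}\,d(n_f(q_v))=0$ gives
$\sum_fc_{vf}n_f=0$ for each $v$ and $\sum_vc_{vf}q_v=0$ for each $f$.
Any three vertices of a face are linearly independent, and so are any
three faces at a vertex. Thus the support of a non-zero $c$ would be a
simple planar bipartite graph of minimum degree at least $4$, contrary
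to Euler's formula. The equations in $(h,p)$ are treated dually.
\end{proof}

We say that a map is \textbf{open at} a point if it takes every
neighbourhood of that point onto a neighbourhood of the image point.

\begin{lemma}\label{open}
Let $X$ be a manifold, and let $\Phi_1:X\to\R^m$ and $\Delta:X\to\R$ be
smooth. Suppose that at $z_0\in X$ the differential $d\Phi_1$ is
surjective, $d\Delta=0$, and the Hessian of $\Delta$ takes both signs
on $\ker d\Phi_1$. Then $(\Phi_1,\Delta)$ is open at $z_0$.
\end{lemma}

\begin{proof}
Assume that both maps vanish at $z_0$. Inside a given neighbourhood,
take coordinates $(\xi,\eta)$ ranging over a product of balls, with
$\xi=\Phi_1$. By the hypothesis on the Hessian, there are $\eta_\pm$
and $\delta>0$ with $\pm\Delta(0,\eta_\pm)>\delta$. These inequalities
persist for small $\xi$, and then $\Delta(\xi,\cdot)$ takes every value
in $[-\delta,\delta]$.
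\end{proof}

Finally, let $C$ be a Hamiltonian cycle of a simple graph. The edges
outside $C$ are its \textbf{chords}. Two chords \textbf{cross} if they
have four distinct ends which alternate along $C$. The crossing graph
has the chords as its vertices and the crossing pairs as its edges.

\begin{lemma}\label{cross}
Suppose that every vertex is an end of a chord. Then the graph is
$3$-connected if and only if its crossing graph is connected.
\end{lemma}

\begin{proof}
A single vertex cannot separate a Hamiltonian graph. If $\{x,y\}$
separates it, then $C-\{x,y\}$ consists of two non-empty arcs which are
not joined by a chord. The chords with an end in the first arc cross
none of the remaining chords, and both families are non-empty.

Conversely, let $\mathcal K$ be a component of the crossing graph and
let $e\notin\mathcal K$ be a chord. Each chord of $\mathcal K$ has both
ends in exactly one of the two closed arcs bounded by $e$, and crossing
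chords use the same arc. Hence
\begin{itemize}
\item[$(*)$] one of the two open arcs bounded by $e$ contains no end of
a chord of $\mathcal K$.
\end{itemize}
Extend this arc to a maximal open arc $J$ containing no such end, and
let $x,y$ be its endpoints. No chord joins $J$ to a vertex outside
$J\cup\{x,y\}$, because that chord would lie outside $\mathcal K$ and
violate $(*)$. The arc $J$ contains a vertex since $e$ is a chord, and
the complementary open arc contains a vertex since $\mathcal K$
contains a chord. So $\{x,y\}$ separates the graph.
\end{proof}

\section{Cartan matrices of trivalent pairs}\label{Car}

In this section all polyhedral graphs are trivalent. Following Vinberg
\cite{Vin}, we attach to a pair the numbers $N_{fg}=-n_f(p_g)$. The
\textbf{Cartan matrix} at a vertex $v$ is the $3\times3$ matrix
\[
N^v=(N_{fg})_{f,g\ni v}.
\]
It need not be symmetric. Let $N_0$ denote the $3\times3$ matrix with
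$1$ on the diagonal and $-1/2$ elsewhere. Then $\det N_0=0$, and every
cofactor of $N_0$ equals $3/4$.

Call a graph $K$ \textbf{prime} if its dual triangulation has no
separating triangle. By Theorem \ref{Rivin} with $\theta\equiv2\pi/3$,
a prime graph is the graph of an ideal polyhedron whose interior
dihedral angles are all $\pi/3$. Give $\R^4$ the standard form
$\ip{\cdot}{\cdot}$ of signature $(+,+,+,-)$, and let
$\nu=(\nu_f)_{f\in\F}$ be the outward unit normals of this polyhedron.
Thus $\ip{\nu_f}{\nu_f}=1$, and $\ip{\nu_f}{\nu_g}=-1/2$ for adjacent
faces.

We need the infinitesimal rigidity of this polyhedron. In the following
form it is proved by Choi, Hodgson and Lee \cite[\S4.3]{CHL}, using
\cite{GR}. For the tetrahedron it is immediate, since the $\nu_f$ form
a basis.

\begin{lemma}\label{rigid}
The map which sends $x\in(\R^4)^{\F}$ to the numbers $\ip{x_f}{x_g}$,
indexed by the unordered pairs of equal or adjacent faces, is a
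submersion at $\nu$.
\end{lemma}

We use $\nu$ to construct pairs on $K$. For $x$ near $\nu$ and a vertex
$v$ with faces $f_1,f_2,f_3$, define $\pi_v(x)\in\R^4$ by
\[
\ip{\pi_v(x)}{\cdot\,}=\pm\det(x_{f_1},x_{f_2},x_{f_3},\cdot\,),
\]
with the sign for which $\pi_v(\nu)$ is a future null vector. This null
vector represents the ideal vertex $v$. For $(x,y)$ near $(\nu,0)$ in
$(\R^4)^\F\times(\R^4)^\F$, set
\begin{equation}\label{family}
\begin{aligned}
n_f&=-\ip{x_f+y_f}{\cdot\,},&\qquad q_v&=\pi_v(x+y),\\
p_f&=x_f-y_f,& h_v&=-\ip{\pi_v(x-y)}{\cdot\,}.
\end{aligned}
\end{equation}
The equations \eqref{inc} hold identically. At $(\nu,0)$ the
inequalities \eqref{conv} hold by convexity, and $S(u,v)>0$ for
$u\ne v$ because non-proportional future null vectors have negative
product. Hence \eqref{family} is a positive pair for all $(x,y)$ near
$(\nu,0)$. The Lorentzian Gram identity
$\ip{\pi_v(x)}{\pi_v(x')}=-\det(\ip{x_f}{x'_g})_{f,g\ni v}$ gives
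\begin{equation}\label{det}
s_v=\det N^v.
\end{equation}
At $(\nu,0)$ every Cartan matrix equals $N_0$.

\medskip
Next let $w_i$ be a vertex of $G_i$ for $i=1,2$, and number the three
faces at each $w_i$. Remove from the dual triangulations the triangles
dual to $w_1$ and $w_2$, and glue along the boundaries according to the
numbering. We denote the graph dual to the result by $G_1\#G_2$. Its
vertices are those of $G_1$ and $G_2$ other than $w_1,w_2$. Its faces
are those of $G_1$ and $G_2$, with equally numbered faces merged.

Gluing along such circuits is a standard operation for projective
Coxeter polyhedra \cite{Mar,CLM}. We need the following version.

\begin{lemma}\label{glue}
Suppose we are given positive pairs on $G_1$ and $G_2$ such that
\[
N^{w_1}=N^{w_2},\qquad s_{w_1}<0,\qquad s_{w_2}<0,
\]
and $s_v=0$ for every vertex $v\ne w_2$ of $G_2$. Then there is a
positive pair on $G_1\#G_2$ in which every vertex $v$ has the same
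$s_v$ and $N^v$ as before.
\end{lemma}

\begin{proof}
Rescale $q_{w_i}$ so that $s_{w_i}=-1$. In either pair, write $p_k,n_k$
$(k=1,2,3)$ for the data of the faces at $w_i$. The $p_k$ form a basis
of $\ker h_{w_i}$, and $q_{w_i}$ completes them to a basis of $\R^4$.
After applying a linear isomorphism to the second pair, we may assume
that the two pairs have the same $p_k$, that $\R^4=W\oplus\R$ with
$W=\operatorname{span}(p_1,p_2,p_3)$, and that
\[
q_{w_1}=(0,1),\quad h_{w_1}=(0,-1),\qquad
q_{w_2}=(0,-1),\quad h_{w_2}=(0,1).
\]
The covectors $n_k$ of the two pairs now coincide as well. Indeed, they
vanish on $(0,1)$, and they agree on $W$ because $N^{w_1}=N^{w_2}$. We
keep all the data except $q_{w_i}$ and $h_{w_i}$. Then \eqref{inc}
holds on $G_1\#G_2$, and the $s_v$ and $N^v$ are unchanged. It remains
to check the inequalities which involve both graphs.

For $v\ne w_1,w_2$ write $q_v=(\bar q_v,t_v)$ and
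$h_v=(\bar h_v,r_v)$. Positivity gives
\begin{equation}\label{signs}
t_v<0<r_v\quad\text{on }G_1,\qquad r_v<0<t_v\quad\text{on }G_2.
\end{equation}
All the $\bar q_v$ lie in the simplicial cone
$A=\{n_1,n_2,n_3\ge0\}\subset W$. All the $\bar h_v$ lie in the
simplicial cone $B\subset W^*$ of covectors which are non-negative on
$p_1,p_2,p_3$. Each neighbour of $w_i$ lies on exactly two of the three
numbered faces. So, for either $i$, the cones $A$ and $B$ are generated
by the $\bar q_v$ and the $\bar h_v$ of the three neighbours of $w_i$.

For a neighbour $v$ of $w_2$ we have $(\bar q_v,0)=q_v+t_vq_{w_2}$.
Hence, for a face $f$ of $G_2$ not containing $w_2$, the covector $n_f$
is non-negative on $A\times\{0\}$. If $u\neq w_1$ is a vertex of $G_1$,
then $q_u=(\bar q_u,0)+|t_u|q_{w_2}$, and therefore $n_f(q_u)>0$. The
same argument applies with $G_1$ and $G_2$ exchanged, and dually. This
proves \eqref{conv}.

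If $u,v$ are neighbours of $w_2$, possibly equal, then
$\bar h_v(\bar q_u)=S(u,v)-r_vt_u>0$. Thus every element of $B$ is
non-negative on $A$. When $u$ and $v$ come from different graphs,
\eqref{signs} gives $r_vt_u>0$, and so
$S(u,v)=\bar h_v(\bar q_u)+r_vt_u>0$.
\end{proof}

\section{Proof of the main theorems}\label{Pro}

The local statement behind Theorem \ref{Main1} is the following.

\begin{proposition}\label{local}
Let $w$ be a vertex of a prime graph $K$. For the pairs
\eqref{family}, the map
\[
\Phi(x,y)=\bigl(N^w,(s_v)_{v\ne w}\bigr)\in
\R^{3\times3}\times\R^{\V\setminus\{w\}}
\]
is open at $(\nu,0)$.
\end{proposition}

We prove it in the next section. Together with gluing, it allows us to
prescribe one Cartan matrix in an arbitrary trivalent graph.

\begin{theorem}\label{rooted}
Let $w$ be a vertex of a trivalent polyhedral graph $G$. There is a
neighbourhood $U$ of $N_0$ in $\R^{3\times3}$ such that, for every
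$M\in U$, some positive pair on $G$ satisfies
\[
N^w=M,\qquad s_w=\det M,\qquad s_v=0\quad(v\ne w).
\]
\end{theorem}

\begin{proof}
We use induction on the number of vertices. Draw the dual triangulation
in the plane with the triangle dual to $w$ as its outer face. Separating
triangles have nested or disjoint interiors. Let $T_1,\dots,T_m$
$(m\ge0)$ be the maximal ones. Deleting everything inside them leaves a
triangulation with no separating triangle. Its dual is a prime graph
$K$ which contains $w$ and has a vertex $v_j\ne w$ dual to each $T_j$.
The triangle $T_j$ together with its interior is dual to a smaller
trivalent graph $G_j$, with a vertex $w_j$ dual to the outer face. The
graph $G$ is obtained by gluing each $G_j$ to $K$ at $w_j$ and $v_j$.

Let $U_j$ be the neighbourhood given by induction for $(G_j,w_j)$.
Choose a neighbourhood $O$ of $(\nu,0)$ on which \eqref{family} is a
positive pair on $K$ and $N^{v_j}\in U_j$ for all $j$. By Proposition
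\ref{local}, there are a neighbourhood $U$ of $N_0$ and a number
$\delta>0$ such that
\[
\Phi(O)\supset U\times[-\delta,\delta]^{\V(K)\setminus\{w\}}.
\]
Given $M\in U$, we can therefore choose a pair in $O$ with $N^w=M$,
with $s_{v_j}=-\delta$ for all $j$, and with $s_v=0$ at all other
vertices $v\ne w$. By \eqref{det}, $s_w=\det M$ and
$\det N^{v_j}=-\delta$.

Since $N^{v_j}\in U_j$, there is a positive pair on $G_j$ with
$N^{w_j}=N^{v_j}$, $s_{w_j}=-\delta$, and $s_v=0$ elsewhere. Applying
Lemma \ref{glue} for $j=1,\dots,m$ in turn gives the required pair on
$G$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{Main1}}]
The dual graph of a simplicial polyhedron is trivalent. Apply Theorem
\ref{rooted} with $M=N_0$. Since $\det N_0=0$, all the $s_v$ vanish,
and Lemma \ref{reform} applies.
\end{proof}

Now let $G$ be any polyhedral graph with a directed Hamiltonian cycle
$C$. We write $u\to v$ for the edges of $C$.

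\begin{definition}
A pair on $G$ is a \textbf{$C$-pair} if it satisfies the $2|\V|$
\textbf{contact equations}
\[
s_v=0\quad(v\in\V),\qquad S(u,v)=0\quad(u\to v),
\]
and $S(u,v)>0$ for all other ordered pairs of vertices. It is
\textbf{transverse} if the contact equations have independent
differentials on $\M(G)$ at this pair.
\end{definition}

For a chord $e$, let $G'$ be obtained from $G$ by deleting $e$ and
suppressing each of its ends that is left with degree two. The cycle
$C$ induces a directed Hamiltonian cycle $C'$ of $G'$.

\begin{proposition}\label{insert}
If $G'$ is polyhedral and has a transverse $C'$-pair, then $G$ has a
transverse $C$-pair.
\end{proposition}

This is also proved in the next section.

\begin{proof}[\textbf{Proof of Theorem \ref{Main2}}]
We show by induction on the number of chords that $G$ has a transverse
$C$-pair. Every vertex is an end of a chord, so there are at least two
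chords, and $G=K_4$ if there are exactly two. In that case number the
vertices along $C$ by $\mathbb Z/4$. Take a basis $(q_v)$ of $\R^4$,
and define the $h_v$ by
\[
S(v,v)=S(v,v+1)=0,\qquad S(v,v+2)=1,\qquad S(v,v+3)=2.
\]
This circulant matrix has the eigenvalues $\zeta^2+2\zeta^3\ne0$, where
$\zeta^4=1$. So the $h_v$ form a basis, and the bases dual to $(q_v)$
and $(h_v)$ supply the $n_f$ and the $p_f$. The resulting $C$-pair is
transverse, because all entries of $S$ can be varied freely.

Suppose that there are at least three chords. The crossing graph is
connected by Lemma \ref{cross}. Let $e$ be a leaf of a spanning tree of
it. The other chords still have a connected crossing graph. In
particular each of them crosses another one, so its ends are not
consecutive on $C'$. Thus $G'$ is simple, and it is $3$-connected by
Lemma \ref{cross}. Proposition \ref{insert} completes the induction.

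By transversality, there are pairs arbitrarily close to our $C$-pair
with $s_v=0$ for all $v$ and $S(u,v)>0$ for all $u\to v$. The other
entries of $S$ stay positive, and Lemma \ref{reform} applies.
\end{proof}

\section{Transversality and computation of the second variation}\label{Tra}

We now prove Propositions \ref{local} and \ref{insert}.

\begin{proof}[\textbf{Proof of Proposition \ref{local}}]
For equal or adjacent faces $f,g$, split $N_{fg}$ into its symmetric
and antisymmetric parts,
\[
\Sigma_{fg}=\ip{x_f}{x_g}-\ip{y_f}{y_g},\qquad
\Omega_{fg}=\ip{y_f}{x_g}-\ip{x_f}{y_g}.
\]
Let $\Sigma^0$ be the value of $\Sigma$ at $(\nu,0)$. By Lemma
\ref{rigid} and the implicit function theorem, the first formula has a
smooth solution $x=x(\Sigma,y)$ near $(\Sigma^0,0)$, with
$x(\Sigma^0,0)=\nu$. We regard $(\Sigma,y)$ as free variables. It is
enough to prove that $\Phi$ is open at $(\Sigma^0,0)$ as a function of
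them. By \eqref{det}, at this point
\begin{equation}\label{first}
ds_v=\frac34\sum_{f\ni v}\sum_{g\ni v}d\Sigma_{fg},\qquad
d\Omega_{fg}=\ip{dy_f}{\nu_g}-\ip{\nu_f}{dy_g}.
\end{equation}

The three normals at $w$ are independent. So any first variation of
$N^w$ can be produced by varying $y$ and the six entries of $\Sigma$ at
$w$. Each edge of $K-w$ gives a further entry of $\Sigma$. To first
order, varying it leaves $N^w$ fixed, changes $s_v$ equally at the two
ends of the edge, and changes no other $s_v$. The variations of
$(s_v)_{v\ne w}$ obtained in this way span the orthogonal complement of
\[
L=\{c\in\R^{\V\setminus\{w\}}:c_u+c_v=0\text{ for every edge }uv
\text{ of }K-w\}.
\]
The graph $K-w$ is connected. If it is not bipartite, then $L=0$. In
this case $\Phi$ is a submersion and we are done.

Suppose that $K-w$ is bipartite, with classes $\V_1,\V_2$ containing
$i$ and $3-i$ neighbours of $w$. Counting edges gives
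$3|\V_1|-i=3|\V_2|-(3-i)$, so $i\in\{0,3\}$. Hence $K$ is bipartite
too. Let $\sigma_v=\pm1$ be its colouring, choose a vertex $w'\ne w$,
and put
\[
\Phi_1=\bigl(N^w,(s_v)_{v\ne w,w'}\bigr),\qquad
\Delta=\sum_{v\in\V}\sigma_vs_v.
\]
Since $s_w=\det N^w$, the maps $(\Phi_1,\Delta)$ and $\Phi$ differ by a
diffeomorphism of the target. We verify the hypotheses of Lemma
\ref{open}. The space $L$ is spanned by the restriction of $\sigma$, so
$d\Phi_1$ is surjective. Every edge and every face has equally many
vertices of the two colours, so $d\Delta=0$ by \eqref{first}.

It remains to examine the Hessian. All faces of $K$ have even length,
so by Euler's formula at least six are quadrilaterals. Choose a
quadrilateral $f$ which does not contain $w$, and let $g_1,\dots,g_4$
be the adjacent faces in cyclic order. For small $z\in\R^4$ take
\[
\Sigma=\Sigma^0,\qquad y_f=z,\qquad y_g=0\quad(g\ne f),
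\]
and write $r_i=\Omega_{fg_i}=\ip{z}{\nu_{g_i}}+O(|z|^2)$. For
$v\notin f$ we have $N^v=N_0$. At the vertex $v$ common to
$f,g_i,g_{i+1}$ we have
\[
s_v=\det\begin{pmatrix}
1&-\frac12+r_i&-\frac12+r_{i+1}\\[2pt]
-\frac12-r_i&1&-\frac12\\[2pt]
-\frac12-r_{i+1}&-\frac12&1
\end{pmatrix}
=r_i^2+r_ir_{i+1}+r_{i+1}^2.
\]
Thus all these deformations are tangent to $\ker d\Phi_1$. The colours
alternate around $f$, so along them
\begin{align*}
\pm\Delta&=r_1r_2-r_2r_3+r_3r_4-r_4r_1\\
&=\ip{z}{\nu_{g_1}-\nu_{g_3}}\,\ip{z}{\nu_{g_2}-\nu_{g_4}}+O(|z|^3).
\end{align*}
Recall that $\ip{\pi_v(\nu)}{\nu_g}$ is zero for $v\in g$ and negative
otherwise. The quadratic form in the last line is therefore positive at
$z=\pi_v(\nu)$ when $v=f\cap g_1\cap g_2$, and negative there when
$v=f\cap g_2\cap g_3$. Lemma \ref{open} completes the proof.
\end{proof}

\begin{remark}
The pairs \eqref{family} with $y=0$ are given by polarity in the
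sphere. The last step leaves this family. Some step must do so, because
not every simplicial type can be circumscribed.
\end{remark}

\begin{proof}[\textbf{Proof of Proposition \ref{insert}}]
Let $f$ be the face of $G'$ through which $e$ runs. An end of $e$ is
either a vertex of $G'$, which we call an \emph{old end}, or a
\emph{new end}, which subdivides an edge of $C'$ on $f$. Since $e$ is a
chord, two new ends subdivide different edges, and an old end does not
belong to a subdivided edge.

Let $z$ denote the variables $(q,n,h,p)$ for $G'$, and let $z_0$ be the
given pair. By Lemma \ref{manifold} and transversality, the incidence
and contact equations of $G'$ have independent differentials at $z_0$.
In each of the two cases below we deform these equations by a parameter
$\eps$. For each new end we also add two unknowns and two equations. At
$\eps=0$ and $z=z_0$, the added equations will have a solution at which
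their Jacobian with respect to the added unknowns is invertible. We
call this solution the \emph{base point}. By the implicit function
theorem it extends to a smooth family of solutions for small $\eps$,
along which the differentials stay independent. From these solutions we
construct $C$-pairs for small $\eps>0$. Transversality is checked at
the end.

We use the following observation at $z_0$. Let $a\to b$ be an edge of
$C'$ between the faces $f$ and $g$. The covector $h_b$ vanishes on
$q_a,q_b$ and is positive on all other $q_v$. Hence
\begin{equation}\label{between}
h_b\in\R_{>0}\,n_f+\R_{>0}\,n_g,\qquad\text{and dually}\qquad
q_a\in\R_{>0}\,p_f+\R_{>0}\,p_g.
\end{equation}

\medskip
\noindent\textbf{Case 1: the subdivided edges, if there are two, are
disjoint.}
The chord divides $f$ into two faces $f_+,f_-$ of $G$. For a vertex
$v\in f$ of $G'$, put $\chi_v=0$ if $v$ is an old end, and otherwise
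put $\chi_v=\pm1$ according as $v\in f_\pm$.

For an old end $c$, put $m_c=q_c$ and $m_c^*=h_c$. For a new end $k$,
let $a\to b$ be the edge which it subdivides and let $g$ be the other
face on that edge. Introduce unknowns $\alpha,\beta$, which are zero at
the base point, and put
\[
m_k=q_a+\beta q_b,\qquad m_k^*=h_b+\alpha h_a.
\]
Everything said about $k$ is done separately for each new end.

At the base point, the vectors $m,m'$ attached to the two ends are
distinct vertices of the convex polygon $f$. Fix a vector $o$ outside
the span of this polygon, and put $\ell=\pm\det(m,m',o,\cdot\,)$. By
convexity we can choose the sign so that, at the base point,
$\chi_v\ell(q_v)>0$ for every $v\in f$ with $q_v\ne m,m'$. By the
assumption of Case 1, this includes $v=b$. Dually we obtain a vector
$\ell^*$ which is annihilated by the two covectors $m^*$ and satisfies
the corresponding inequalities, among them $\chi_ah_a(\ell^*)>0$.

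Replace the incidence equations of $f$ by
\begin{equation}\label{bend}
n_f(q_v)=\eps\chi_v\ell(q_v),\qquad
h_v(p_f)=\eps\chi_vh_v(\ell^*)\qquad(v\in f).
\end{equation}
At the base point $n_f,n_g,\ell$ are independent, because only $\ell$
is non-zero on $q_b$. So, as smooth functions of the unknowns, we can
choose a vector $u$, and dually a covector $u^*$, with
\begin{align*}
n_g(u)=\ell(u)&=0,& n_f(u)&=-2\chi_b\ell(q_b),\\
u^*(p_g)=u^*(\ell^*)&=0,& u^*(p_f)&=-2\chi_ah_a(\ell^*).
\end{align*}
By \eqref{between}, $h_b(u)<0$ and $u^*(q_a)<0$ at the base point.
Define
\begin{align*}
n_{f_\pm}&=n_f\mp\eps\ell,& q_k&=m_k+\eps\beta u,\\
p_{f_\pm}&=p_f\mp\eps\ell^*,& h_k&=m_k^*+\eps\alpha u^*.
\end{align*}
Since $\chi_a=-\chi_b$ and $\ell(m_k)=0$, we have
$\chi_a\ell(q_a)=\beta\chi_b\ell(q_b)$. Then \eqref{bend} gives
$n_f(m_k)=2\eps\beta\chi_b\ell(q_b)$, so $n_f$, $n_g$ and $\ell$ all
vanish on $q_k$. It follows from this and the dual computation that the
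deformed incidence equations imply \eqref{inc} for $G$.

Next replace the contact equation $S(a,b)=0$ by $E_1=E_2=E_3=0$, where
\begin{align*}
E_1&=S(a,b)+\eps\beta h_b(u),\\
E_2&=\alpha u^*(q_a)-\beta h_b(u),\\
E_3&=\beta S(b,a)+\eps\beta h_a(u)+\eps u^*(q_k).
\end{align*}
Expanding, we find that modulo multiples of $s_a$ and $s_b$,
\begin{equation}\label{tri1}
S(k,b)\equiv E_1,\qquad S(a,k)\equiv E_1+\eps E_2,\qquad
s_k\equiv E_1+\alpha E_3.
\end{equation}
The Jacobian of $(E_2,E_3)$ with respect to $(\alpha,\beta)$ at the
base point has determinant $u^*(q_a)S(b,a)\ne0$. So we obtain the
family of solutions described above, and it satisfies the contact
equations of $G$.

For small $\eps>0$, the equation $E_3=0$ gives
\[
\beta=-\eps\,\frac{u^*(q_a)}{S(b,a)}+O(\eps^2)>0.
\]
Then $E_2=0$ gives $\alpha>0$, and $E_1=0$ gives $S(a,b)>0$. At the
base point $q_k=q_a$, $h_k=h_b$, $n_{f_\pm}=n_f$ and $p_{f_\pm}=p_f$,
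and the inequalities which are strict there persist. If there is a
second new end $k'$, on $a'\to b'$, these include $S(k,k')>0$, because
$b'\notin\{a,b\}$. Up to duality, the remaining inequalities are the
following.
\begin{itemize}
\item If $\chi_v=\mp1$, then $n_{f_\pm}(q_v)=2\eps\chi_v\ell(q_v)>0$.
For $v=a$ this follows from $\chi_a\ell(q_a)=\beta\chi_b\ell(q_b)$.
\item If $f'\ne f,g$ is a face of $G'$ containing $a$, then
$b\notin f'$, and
$n_{f'}(q_k)=\beta\bigl(n_{f'}(q_b)+O(\eps)\bigr)>0$.
\item $S(k,a)=\beta\bigl(S(b,a)+O(\eps)\bigr)>0$.
\end{itemize}
Thus we have a $C$-pair.

\medskip
\noindent\textbf{Case 2: the ends $j$ and $k$ of $e$ subdivide
consecutive edges $c\to a$ and $a\to b$.}
The chord cuts off from $f$ a triangle $t$ with vertices $j,a,k$. For
the rest of $f$ we keep the data $n_f,p_f$. Let $g_1$ and $g_2$ be the
other faces on $ab$ and $ca$ respectively. Replace the incidence
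equations of $a$ and $f$ by
\[
n_f(q_a)=\eps,\qquad h_a(p_f)=\eps.
\]
As smooth functions of $z$, choose vectors $u_i$ and covectors $u_i^*$
with
\[
n_{g_i}(u_i)=u_i^*(p_{g_i})=0,\qquad n_f(u_i)=u_i^*(p_f)=-1
\qquad(i=1,2).
\]
By \eqref{between}, the four numbers $h_b(u_1)$, $u_1^*(q_a)$,
$h_a(u_2)$, $u_2^*(q_c)$ are negative at $z_0$. Introduce unknowns
$\alpha,\beta,\lambda,\mu$, and define
\begin{align*}
d&=u_1+\beta q_b,& q_k&=q_a+\eps d,& q_j&=q_a+\lambda q_c+\eps u_2,\\
d^*&=u_2^*+\alpha h_c,& h_j&=h_a+\eps d^*,& h_k&=h_a+\mu h_b+\eps u_1^*.
\end{align*}
Let $n_t$ be the covector which vanishes on $q_a$, $d$ and
$\lambda q_c+\eps u_2$, and equals $1$ on $q_b$. These four vectors
form a basis when $z=z_0$, $\eps=0$ and $\lambda>0$, since
$n_f(d)=-1$. Define $p_t$ dually; here duality exchanges $b,k,g_1$ with
$c,j,g_2$. The deformed incidence equations then imply \eqref{inc} for
$G$.

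Replace $S(a,b)=S(c,a)=0$ by the vanishing of
\begin{align*}
E_1&=S(a,b)+\eps h_b(u_1),& E_1^*&=S(c,a)+\eps u_2^*(q_c),\\
E_2&=u_1^*(q_a)-\mu h_b(u_1),& E_2^*&=h_a(u_2)-\lambda u_2^*(q_c),\\
E_3&=h_a(d)+u_1^*(q_k),& E_3^*&=d^*(q_a)+h_j(u_2).
\end{align*}
Modulo multiples of $s_a,s_b,s_c$, we have
\begin{equation}\label{tri2}
\begin{aligned}
S(k,b)&\equiv E_1,& S(a,k)&\equiv\mu E_1+\eps E_2,&
s_k&\equiv\mu E_1+\eps E_3,\\
S(c,j)&\equiv E_1^*,& S(j,a)&\equiv\lambda E_1^*+\eps E_2^*,&
s_j&\equiv\lambda E_1^*+\eps E_3^*.
\end{aligned}
\end{equation}
At $\eps=0$ and $z=z_0$, the functions $E_2,E_2^*,E_3,E_3^*$ are affine
in the single unknowns $\mu,\lambda,\beta,\alpha$ respectively. Their
slopes $-h_b(u_1)$, $-u_2^*(q_c)$, $S(b,a)$, $S(a,c)$ are non-zero.
This determines the base point, where
\[
\lambda>0,\qquad\mu>0,\qquad h_a(d)>0,\qquad d^*(q_a)>0.
\]
Again we obtain a family of solutions which satisfies the contact
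equations of $G$.

We check \eqref{conv} for small $\eps>0$. At the base point $h_a$ is a
positive combination of $n_f$ and $n_{g_2}$. As $h_a(d)>0$ and
$n_f(d)=-1$, we get $n_{g_2}(d)>0$. Let $f'$ be a face at $a$ other
than $f,g_1,g_2$. The faces $g_1,f,g_2,f'$ occur in this cyclic order
around $a$, so by convexity there is a relation
\[
n_{f'}+\gamma n_f=\gamma_1n_{g_1}+\gamma_2n_{g_2},\qquad
\gamma,\gamma_1,\gamma_2>0.
\]
Since $n_{g_1}(d)=0$, it gives $n_{f'}(d)>0$. Therefore
$n_{f'}(q_k)=\eps n_{f'}(d)>0$ for every face $f'\ne f,g_1$ of $G'$ at
$a$.

At the base point, $n_t$ is a positive multiple of
$n_{g_2}(d)\,n_f+n_{g_2}$. So it is positive on all vertices of $G'$
except $a$ and $c$, and it is negative on $u_2$. Hence
$n_t(q_c)=-\eps n_t(u_2)/\lambda>0$. We also have $n_f(q_a)=\eps>0$.
The other inequalities for $(q,n)$ are strict at the base point, and
those for $(h,p)$ follow dually.

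Among the entries of $S$ which must be positive, five vanish at the
base point. They are
\begin{gather*}
S(a,b)=-\eps h_b(u_1),\qquad S(c,a)=-\eps u_2^*(q_c),\\
S(k,a)=\eps h_a(d),\qquad S(a,j)=\eps d^*(q_a),\\
S(k,j)=\eps\bigl(h_a(d)+d^*(q_a)\bigr)+O(\eps^2),
\end{gather*}
and all five are positive. To see that the list is complete, note that
at the base point $q_k=q_a$, $h_j=h_a$ and
$S(j,k)=\lambda\mu S(c,b)>0$. Moreover, for every vertex $v\ne a$ of
$G'$, the values there of
\[
S(j,v)=S(a,v)+\lambda S(c,v),\qquad S(v,k)=S(v,a)+\mu S(v,b)
\]
are positive. Thus we have a $C$-pair in this case too.

\medskip
\noindent\textbf{Transversality.}
In either case fix a small $\eps>0$. Near our solution, the deformed
incidence equations define a manifold $X$, and our formulas define a
smooth map $\Psi:X\to\M(G)$. The other equations of the deformed system
have independent differentials on $X$. By \eqref{tri1} or \eqref{tri2},
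the contact equations of $G$, pulled back by $\Psi$, are obtained from
them by multiplication with a matrix of smooth functions. This matrix
is triangular, with diagonal entries among $1,\eps,\alpha$ in Case 1
and among $1,\eps$ in Case 2. It is therefore invertible. So the
pulled-back equations have independent differentials at our solution,
and hence so do the contact equations on $\M(G)$.
\end{proof}

\end{document}
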